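\documentclass[twocolumn,aps,prd,amsmath,amssymb]{revtex4-1}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Exact quantum computing with finitely many classical bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finitely many Ising spins can realize the Clifford gates on $Q$ qubits.
For a universal set of gates and circuits of unlimited length, infinitely
many are needed. We determine how this infinity is approached. We ask for a
complete bit-quantum map that reproduces exactly, for every input density
matrix, all circuits with at most $n$ $T$-gates and any number of Clifford
gates. The minimal number of Ising spins is $n\,2^Q$ up to universal constant
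factors, provided $Q\geq25$ and $n$ exceeds a fixed multiple of $Q$. The upper
bound is attained by deterministic and reversible operations on the spins.
The lower bound holds for arbitrary stochastic operations. It persists in the
presence of unlimited shared randomness and of errors of size $2^{-n}$, and it
needs the readout of only one qubit. Every $T$-gate thus costs of order $2^Q$
classical bits.
\end{abstract}

\maketitle

\section{Introduction}

A quantum computation changes the density matrix of $Q$ qubits in a sequence
of steps,
\begin{equation}
\rho(t+1)=U(t)\,\rho(t)\,U^\dagger(t)\,.
\end{equation}
A standard choice for the gates $U(t)$ consists of the Clifford gates,
generated by the Hadamard, CNOT and phase gates, and the gate
$T=\mathrm{diag}(1,e^{i\pi/4})$ on a single qubit. Up to phases the Clifford
gates form a finite group. Together with $T$ they approximate every unitary
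transformation. The number of $T$-gates in a circuit is its $T$-count.

Wetterich has described such computations by classical statistics
\cite{W}. At every layer $t$ a ``bit-quantum map'' constructs $\rho(t)$ from
expectation values of two-level observables for $M$ Ising spins. The map is
complete if every density matrix can be obtained. He found that finite groups
of gates can be realized with finite $M$ by ``unique jump operations'', which
permute the spin configurations. For the Hadamard gate and the $T$-gate
together, stochastic operations need $M\to\infty$. With infinitely many spins
he realized every unitary evolution.

Any given computation lies between these two cases, since it uses a universal
set of gates but only finitely many $T$-gates. In this paper we determine the
number of spins for this situation. Let $M(Q,n)$ be the smallest number of
Ising spins per layer that realize exactly all input density matrices and all
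circuits of $T$-count at most $n$. The precise definition is given in
sect.~\ref{sec:def}. For all $Q$ and $n$ we prove
\begin{equation}\label{eq:upper}
M(Q,n)\leq 2^Q(4n+8Q+103)+O\big(Q(n+Q)\big)\,.
\end{equation}
We also prove that there are universal constants $c_1,c_2>0$ such that
\begin{equation}\label{eq:lower}
M(Q,n)\geq c_1\,n\,2^Q\quad\text{for } Q\geq25,\ n\geq c_2Q\,.
\end{equation}
In this range the two bounds match,
\begin{equation}\label{eq:main}
M(Q,n)=\Theta\big(n\,2^Q\big)\,.
\end{equation}
For comparison, the method of ref.~\cite{W} would assign an independent spin
to every observable that the circuits can measure. The number of these
observables grows exponentially with $n$.

Several earlier results bear on this question. The correlation map with $3Q$
spins proposed in ref.~\cite{W} is incomplete for three qubits \cite{PW}.
Hardy showed that no finite set of hidden states reproduces all measurements
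on a qubit \cite{H}. Zurel, Okay and Raussendorf found a finite hidden variable
model for computations with magic states \cite{ZOR}. For a fixed magic state
as input, quadratically many bits have to be tracked \cite{ZOR2}. Here the input
is arbitrary. At constant accuracy, sampling from an arbitrary measurement on an
arbitrary input needs of order $2^Q$ bits, and this many suffice \cite{Mo}.
Exponential lower bounds are also known for sampling from Clifford measurements
\cite{K}. Bounds of this kind cannot grow with $n$. If only $m$ expectation
values are wanted, at constant accuracy $O(Q\log m)$ bits are enough
\cite{ACHKN}.

The closest results concern the exact simulation of quantum communication.
De Gois, Santos and Vieira proved that in dimension $d\geq4$ no message of
bounded length suffices, even with shared randomness \cite{GSV}. Their proof
uses a continuum of measurements. They ask for an explicit sequence of tasks
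whose classical cost grows at fixed dimension. Castellano, Sekatski and Brunner
gave an exact simulation with $O(d\log d)$ bits on average, whose messages are
unbounded \cite{CSB}. Equation~\eqref{eq:main} gives the worst-case cost for the
finite sets of measurements made by Clifford and $T$-gates. In particular, our
circuits form a sequence of the requested type for every $Q\geq25$, with the
largest growth that their $T$-count permits.

Our proofs build on an idea from each of these two papers. From ref.~\cite{CSB}
we take the decomposition of a probability into nonnegative contributions from
finer and finer scales. The new point is that at each scale we store only two
digits of the wave function and omit the digits before them. From
ref.~\cite{GSV} we take the insight that the obstruction lies in the quadratic
growth of a probability near its zeros. The new point is to detect this growth
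at a finite resolution, with circuits whose $T$-count is linear in the number of
resolved digits, uniformly in $Q$.

In sect.~\ref{sec:def} we define the classical realizations.
Sect.~\ref{sec:upper} constructs the unique jump operations that establish
eq.~\eqref{eq:upper}. In sect.~\ref{sec:meas} we introduce a family of input
states and measurements of small $T$-count. In sect.~\ref{sec:ineq} we derive
an inequality that every system of $M$ Ising spins obeys for this family, and
infer eq.~\eqref{eq:lower}. Sect.~\ref{sec:disc} discusses the limits of the
result. The appendices contain the circuits and an elementary inequality for
finite differences.

\section{Bit-quantum maps for limited $T$-count}\label{sec:def}

\subsection{Classical realization of circuits}

We write $d=2^Q$ and denote by $L_z$ the $4^Q-1$ nontrivial tensor products of
Pauli matrices. The $M$ Ising spins of a layer have $2^M$ configurations $\tau$.
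To each $L_z$ corresponds a classical observable $\sigma_z(\tau)=\pm1$, which
may be any function of the spins. The bit-quantum map reads
\begin{equation}
\rho=2^{-Q}\Big(1+\sum_z\ev{\sigma_z}L_z\Big)\,.
\end{equation}

A realization assigns to every density matrix $\rho$ an input distribution
$p^\rho_\tau$. It assigns to every circuit $\cC$ transition probabilities
$W^\cC_{\tau'\tau}$ from the first to the last layer, with $W=1$ for the empty
circuit. Let $U$ be the unitary matrix of $\cC$. We require
\begin{equation}\label{eq:real}
\sum_{\tau',\tau}\sigma_z(\tau')\,W^\cC_{\tau'\tau}\,p^\rho_\tau
=\tr\big(L_zU\rho\,U^\dagger\big)
\end{equation}
for all $\rho$, all $z$, and all circuits of Clifford and $T$-gates on the $Q$
qubits with $T$-count at most $n$. For the empty circuit this is completeness.
The smallest $M$ for which a realization exists is $M(Q,n)$.

\subsection{Admitted operations}

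We prove the upper bound for a narrow class of realizations. Each gate is a
fixed permutation of the configurations, and $W^\cC$ is the product of these
permutations. An initial part of a circuit is again a circuit, so that the
density matrix is correct at every layer. Such a chain is a static memory
material in the sense of ref.~\cite{W}, with infinite couplings and a free final
boundary. As in that work, the input distributions obey constraints beyond the
positivity of $\rho$.

For the lower bound $W^\cC$ may depend on the whole circuit in any way. We only
use that $p^\rho$ does not depend on the circuit, and that $W^\cC$ does not
depend on $\rho$. This covers all random operations and cellular automata. It
also covers the static memory materials in which $\rho$ enters through the
initial boundary factor and the local probabilities of the first layer are not
affected by later gates.

The lower bound survives two further relaxations. Eq.~\eqref{eq:real} may be
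violated by up to $2^{-n}$. Furthermore, $p^\rho$, $W^\cC$ and $\sigma_z$ may
depend on a shared random variable that is independent of $\rho$ and $\cC$ and
is not counted in $M$.

\section{Exact realization by unique jump operations}\label{sec:upper}

In this section we prove eq.~\eqref{eq:upper}. We first construct a random label
that assigns a value $\pm1$ to every observable $U^\dagger L_zU$, with the
correct expectation values. The gates are added at the end. It is sufficient to
treat pure input states $\psi$, since mixed states are obtained by mixing the
distributions.

\subsection{Probabilities as sums of squares}

Let $\cG$ be the set of unitary matrices of $T$-count at most $n$, up to phases.
Moving all Clifford gates to one end leaves at most $n$ rotations
$\exp(\pm i\pi L_z/8)$. The Clifford group has at most $2^{2Q^2+3Q}$ elements.
The number $m$ of pairs $\mu=(U,z)$ with $U\in\cG$ therefore obeys
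\begin{equation}
\log_2m\leq(2Q+1)n+2Q^2+5Q\,.
\end{equation}

Conjugation by a Clifford gate permutes the $\pm L_z$. Conjugation by $T$ either
fixes $L_z$ or maps it to $(\pm L_z\pm L_{z'})/\sqrt2$. This familiar control of
denominators (see, e.g., ref.~\cite{QCL}) gives for both projectors
$\Pi=(1\pm U^\dagger L_zU)/2$ the form
\begin{equation}
\Pi=2^{-k}\big(A_1+iA_2+\sqrt2A_3+i\sqrt2A_4\big)\,,
\end{equation}
with integer matrices $A_i$ and $k=\lceil n/2\rceil+1$. Replacing $\sqrt2$ by
$-\sqrt2$ yields another hermitian projector. The entries of both projectors
have modulus at most one, so that those of the $A_i$ have modulus at most $2^k$.

We collect the wave function in the real vector
\begin{equation}
x=\big(\mathrm{Re}\,\psi,\ \mathrm{Im}\,\psi,\ \sqrt2\,\mathrm{Re}\,\psi,\
\sqrt2\,\mathrm{Im}\,\psi\big)\in\mathbb R^{4d}.
\end{equation}
Taking real and imaginary parts of $\Pi\psi$ gives
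\begin{equation}\label{eq:squares}
\|\Pi\psi\|^2=4^{-k}\sum_{i=1}^{2d}(a_i\cdot x)^2\,,\qquad
a_i\in\mathbb Z^{4d}\,.
\end{equation}
Each of these integer vectors $a$ obeys
\begin{equation}
|a\cdot x|\leq2^k,\quad \|a\|_1\leq B/128,\quad B=2^{k+Q+9}.
\end{equation}

\subsection{Digits of the wave function}

We expand $x$ in base $B$. The scales are $\lambda_j=2^{k+3}B^{-j}$ for
$j\geq0$. Let $r_j\in[0,\lambda_j)^{4d}$ be the componentwise remainder of $x$
modulo $\lambda_j$. The digits $\delta_j\in\{0,\dots,B-1\}^{4d}$ are defined by
\begin{equation}
r_j=\lambda_{j+1}\delta_j+r_{j+1}\,.
\end{equation}

Fix one of the vectors $a$. Let $\eta_j\in[-\tfrac12,\tfrac12)$ be congruent to
$a\cdot\delta_j/B$ modulo one, and define
\begin{equation}\label{eq:X}
X_j=\lambda_j\eta_j+a\cdot r_{j+1}\,.
\end{equation}
The second term has modulus at most $\lambda_j/128$. Since $a$ has integer
components,
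\begin{equation}\label{eq:cong}
X_j\equiv a\cdot x\pmod{\lambda_j}\,.
\end{equation}
A single digit thus locates $a\cdot x$ modulo $\lambda_j$, without knowledge of
the preceding digits. For $j=0$ one has $|a\cdot x|\leq\lambda_0/8$, which
implies $X_0=a\cdot x$ and $|\eta_0|<1/4$.

We next introduce
\begin{equation}\label{eq:F}
F_j=\begin{cases}X_j^2&\text{if }|\eta_j|\leq1/4\,,\\
\lambda_j^2/64&\text{otherwise}\,.\end{cases}
\end{equation}
One has $0\leq F_j\leq\lambda_j^2/8$, and for any $J\geq1$
\begin{equation}\label{eq:tele}
(a\cdot x)^2=\sum_{j=0}^{J-1}(F_j-F_{j+1})+F_J\,.
\end{equation}
Folding a quadratic function on successive scales is familiar from polyhedral
approximations of the disk \cite{BN}. The constant branch in eq.~\eqref{eq:F}
provides the margin that we need for an exact result.

\subsection{Positivity of the contributions}

Each difference in eq.~\eqref{eq:tele} is the expectation value of a nonnegative
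quantity that needs only finitely many bits. In order to show this, draw two
independent random vectors $r',r''\in\{0,\lambda_{j+2}\}^{4d}$, both with mean
$r_{j+2}$. Insert $r_{j+1}=\lambda_{j+2}\delta_{j+1}+r_{j+2}$ into $X_j$.
Replacing $r_{j+2}$ by $r'$ in $X_j$ and $X_{j+1}$ defines $X'_j$ and
$X'_{j+1}$, and $r''$ defines $X''_j$ and $X''_{j+1}$. For $l=j,j+1$ let
$\tilde F_l$ be given by eq.~\eqref{eq:F} with $X_l^2$ replaced by $X'_lX''_l$.
The quantity
\begin{equation}
G_j=\tilde F_j-\tilde F_{j+1}
\end{equation}
is a function of $a$, $j$, $\delta_j$, $\delta_{j+1}$, $r'$ and $r''$. By
independence its mean is $F_j-F_{j+1}$. We claim that always
\begin{equation}\label{eq:pos}
0\leq G_j\leq\lambda_j^2/8\,.
\end{equation}

We use units $\lambda_{j+1}=1$. Both $X'_l$ and $X''_l$ lie within
$\lambda_l/128$ of $\lambda_l\eta_l$. Hence
\begin{equation}\label{eq:range}
-(1/128)^2\leq\tilde F_l/\lambda_l^2\leq(33/128)^2\,,
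\end{equation}
which gives the upper bound in eq.~\eqref{eq:pos}. By eq.~\eqref{eq:cong} the
difference $\nu=X_j-X_{j+1}$ is an integer. It does not involve $r_{j+2}$, so
that $X'_j=\nu+X'_{j+1}$ and $X''_j=\nu+X''_{j+1}$. In particular, $X'_j$ and
$X''_j$ lie within $1/128$ of $\nu+\eta_{j+1}$. There are four cases.
\begin{enumerate}
\item If $|\eta_j|>1/4$, then $\tilde F_j=B^2/64>\tilde F_{j+1}$.
\item If $|\eta_j|,|\eta_{j+1}|\leq1/4$ and $\nu=0$, then $G_j=0$.
\item If $|\eta_j|,|\eta_{j+1}|\leq1/4$ and $\nu\neq0$, then
$|\nu+\eta_{j+1}|\geq3/4$. Thus $\tilde F_j\geq(95/128)^2>\tilde F_{j+1}$.
\item If $|\eta_j|\leq1/4<|\eta_{j+1}|$, then $|\nu+\eta_{j+1}|>1/4$. Thus
$\tilde F_j\geq(31/128)^2>1/64=\tilde F_{j+1}$.
\end{enumerate}
This proves eq.~\eqref{eq:pos}.

For $j=0$ we need a sharper upper bound. Both $X'_0$ and $X''_0$ differ from
$a\cdot x$ by at most $\lambda_1/128$. With eq.~\eqref{eq:range} for
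$\tilde F_1$ one finds
\begin{equation}\label{eq:top}
4^{-k}G_0\leq4^{-k}(a\cdot x)^2+\frac1{4B}\,.
\end{equation}

\subsection{Input distribution}

Fix a set of unit vectors in $\mathbb C^d$ such that every unit vector is within
distance $1/20$ of one of them. By the usual volume estimate,
$41^{2d}<2^{11d}$ vectors suffice. Every label contains an element $\psi_0$ of
this set that is closest to $\psi$. For each pair $\mu$ we select by a fixed rule
the sign in $\Pi$ such that $\|\Pi\psi_0\|^2\leq1/2$. The selected outcome has
probability
\begin{equation}
P_\mu=\|\Pi\psi\|^2\leq(1/\sqrt2+1/20)^2<0.6\,.
\end{equation}
Let $a_i$ be its vectors in eq.~\eqref{eq:squares}. They are determined by $\mu$
and $\psi_0$.

We take the smallest $J$ with $16\,d\,m\,B^{-2J}\leq1/8$. The rest of the label
is drawn from three types. Each label determines a probability $f_\mu$ for the
selected outcome of $\mu$.

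The first type consists of a level $j<J$ together with $\delta_j$,
$\delta_{j+1}$, $r'$ and $r''$. The level is drawn with probability $w_0=3/4$ or
$w_j=16\,dB^{-2j}$ for $j\geq1$, and
\begin{equation}
f_\mu=\frac{4^{-k}}{w_j}\sum_{i=1}^{2d}G_j(a_i)\,.
\end{equation}
For $j\geq1$ eq.~\eqref{eq:pos} gives $0\leq f_\mu\leq1$. For $j=0$ this follows
from eqs~\eqref{eq:pos}, \eqref{eq:top} and $P_\mu+d/(2B)<3/4$.

The second type names a single pair $\mu$. It is drawn with probability
$4^{-k}\sum_iF_J(a_i)\leq16\,dB^{-2J}$. It has $f_\mu=1$ for this pair and zero
for all others. The third type is empty, and all its $f_\mu$ vanish.

The probabilities of the first two types add up to at most $3/4+1/8+1/8$, and
the third type takes the remainder. From eqs~\eqref{eq:squares},
\eqref{eq:tele} we obtain for every $\mu$ the exact relation
\begin{equation}
\ev{f_\mu}=P_\mu\,.
\end{equation}

It remains to make the outcomes sharp. For a given label the numbers $f_\mu$
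divide $[0,1]$ into at most $m+1$ intervals. We draw a uniform number in $[0,1]$
and append the index of its interval to the label. The selected outcome of $\mu$
occurs if this number is below $f_\mu$, and the opposite outcome occurs
otherwise. The completed label $\omega$ fixes values $A_{U,z}(\omega)=\pm1$ with
\begin{equation}\label{eq:label}
\ev{A_{U,z}}=\psi^\dagger U^\dagger L_zU\psi\,.
\end{equation}

\subsection{Gates and number of spins}

A spin configuration encodes a pair $\tau=(\omega,U)$ with $U\in\cG$. In the
first layer $U=1$. The classical observables are
$\sigma_z(\omega,U)=A_{U,z}(\omega)$. A gate $g$ leaves $\omega$ unchanged and
maps $U$ to $gU$ whenever $gU\in\cG$. This map is injective and extends to a
permutation of $\cG$. Configurations that encode no pair are left fixed. A
circuit of $T$-count at most $n$ never leaves $\cG$, and eq.~\eqref{eq:real}
follows from eq.~\eqref{eq:label}.

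The vector $\psi_0$ takes $11d$ bits, the two digits $8d\log_2B$ bits, and
$r',r''$ take $8d$ bits. The remaining data, including $U$, take $O(\log m)$
bits. With $8k\leq4n+12$ we arrive at eq.~\eqref{eq:upper}.

\section{Measurements with few $T$-gates}\label{sec:meas}

We turn to the lower bound. The aim of this section is a family of measurements
of $T$-count $O(b)$ that is sensitive to of order $b$ binary digits of each
component of the input. We use $q=Q-10\geq15$ qubits as a data register and set
$D=2^q$. Its basis vectors are labeled by strings in $\mathbb F_2^q$, and $e_0$
belongs to the zero string.

\subsection{Products of random reflections}

Let $K$ be the power of two with $q/4<K\leq q/2$, such that $K\geq4$. Let $I_0$
and $I_1$ be the sets of strings that begin with $10$ and $11$. For each
$j=1,\dots,\ell$ we draw independently and uniformly an ordered tuple of $K-1$
linearly independent strings from $I_{j\bmod2}$. The vector $u_j\in\{0,1\}^D$
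equals one at these strings and at the zero string, and vanishes elsewhere. We
define
\begin{equation}\label{eq:refl}
R_j=1-\frac2Ku_ju_j^T,\qquad\varphi^{(j)}=\frac K2R_j\,\varphi^{(j-1)},
\end{equation}
with $\varphi^{(0)}=e_0$, and set
\begin{equation}
\varphi=\varphi^{(\ell)},\qquad b=(K-1)\ell,\qquad\Lambda=2^b.
\end{equation}
The vector $\varphi$ has integer components and the fixed length
$|\varphi|=(K/2)^\ell\leq\Lambda$. We assume $b\geq\max(q,128)$ from now on.

For every subspace $V\subset\mathbb Q^D$ of dimension at most $\kappa=D/32$ we
will show
\begin{equation}\label{eq:evade}
\Prob(\varphi\in V)\leq1/\Lambda\,.
\end{equation}
The argument works modulo two, in the manner of the ping-pong method \cite{Ti}.

Consecutive vectors $u_j$ overlap only at the zero string, and $K/2$ is even.
From
\begin{equation}
\varphi^{(j)}=\frac K2\varphi^{(j-1)}-\big(u_j\cdot\varphi^{(j-1)}\big)u_j
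\end{equation}
one obtains by induction $\varphi^{(j)}\equiv u_j$ modulo two for $j\geq1$. Let
$\bar V$ be the reduction of $V\cap\mathbb Z^D$ modulo two. It is a binary space
of dimension at most $\kappa$, and $\varphi^{(j)}\in V$ requires $u_j\in\bar V$.

The elements of $\bar V$ are determined by their entries on some set of at most
$\kappa$ coordinates. Apart from the zero string, $u_j$ has at most $K-1$ ones
on this set. The number of tuples with $u_j\in\bar V$ is therefore at most
\begin{equation}
(K-1)!\sum_{i=0}^{K-1}\binom\kappa i\leq(\kappa+K)^{K-1}
\leq\Big(\frac D{16}\Big)^{K-1}.
\end{equation}
Each new string of a tuple has to avoid a span with at most $2^{K-2}\leq D/8$
elements. There are thus at least $(D/8)^{K-1}$ tuples in total, and
$\Prob(u_j\in\bar V)\leq2^{-(K-1)}$.

The condition $\varphi^{(j)}\in V$ also requires $\varphi^{(j-1)}\in R_jV$. For
given $u_j$ this is a fixed subspace of the same dimension as $V$, and
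$\varphi^{(j-1)}$ is independent of $u_j$. Each reflection therefore reduces the
maximum of the probability over $V$ by a factor $2^{-(K-1)}$. This proves
eq.~\eqref{eq:evade}.

\subsection{Exceptional differences}

The inputs will be labeled by vectors $v\in\{0,\dots,\Lambda^2-1\}^D$. Their
differences $\Delta$ are integer vectors with $|\Delta_i|<\Lambda^2$. For these
vectors
\begin{equation}\label{eq:size}
|\varphi\cdot v|\leq\Lambda^4,\qquad|\varphi\cdot\Delta|\leq\Lambda^4.
\end{equation}
We call $\Delta$ exceptional if $\Prob(\varphi\cdot\Delta=0)>2/\Lambda$. This
includes $\Delta=0$.

Exceptional differences are rare. Draw $\kappa$ independent copies of $\varphi$.
For exceptional $\Delta$, eq.~\eqref{eq:evade} shows that each copy is orthogonal
to $\Delta$ and outside the span of the earlier copies with conditional
probability at least $1/\Lambda$. With probability at least $\Lambda^{-\kappa}$
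the copies are therefore linearly independent and all orthogonal to $\Delta$. On
the other hand, $\kappa$ independent linear equations admit at most
$(2\Lambda^2)^{D-\kappa}$ differences as solutions. There are thus at most
$(2\Lambda^2)^{D-\kappa}\Lambda^\kappa$ exceptional differences. Their number
divided by the number $\Lambda^{2D}$ of inputs obeys
\begin{equation}\label{eq:gamma}
\gamma\leq2^D\Lambda^{-D/32}.
\end{equation}

\subsection{Input states and measurements}

Take $250$ independent copies $\varphi_i$ of $\varphi$, and independent uniform
integers $\theta_i\in\{0,\dots,\Lambda^{240}-1\}$. We define
\begin{equation}
\chi=\sum_{i=1}^{250}\theta_i\varphi_i\,,\qquad
|\chi\cdot v|\leq250\,\Lambda^{244}.
\end{equation}
The numerical constants are chosen for convenience. As an argument or index,
$\chi$ stands for all the random choices that enter this sum.

Eight further qubits form an index register with basis
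$\ket0,\dots,\ket{255}$. The input states are
\begin{equation}
\Psi_v=\frac1{\Lambda^3}\Big(\sum_{i=1}^{250}\ket i\,v
+\frac{\ket0\,e_0}{|\varphi|}\Big)+c\,\ket{255}\,e_0\,.
\end{equation}
The first term has norm below one, and $c$ normalizes the state. For an integer
$y$ with $|y|\leq\Lambda^{245}$ we define
\begin{align}\label{eq:Phi}
\Phi_{\chi,y}=\frac1{\Lambda^{246}}\Big(&\sum_{i=1}^{250}\theta_i\ket i
\frac{\varphi_i}{|\varphi|}-y\,\ket0\,e_0\nonumber\\
&+\sum_{i=251}^{254}\theta_i\ket i\,e_0\Big)\,.
\end{align}
By Lagrange's four-square theorem, the integers
$\theta_{251},\dots,\theta_{254}$ can be chosen such that this is a unit vector.
The squared overlap is
\begin{equation}\label{eq:overlap}
|\Phi_{\chi,y}^\dagger\Psi_v|^2=\cN\,(\chi\cdot v-y)^2,
\end{equation}
where $\cN=\Lambda^{-498}|\varphi|^{-2}\geq\Lambda^{-500}$ is a constant.

The last two qubits are in the state $\ket0$ in all inputs. One is a work qubit
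and the other the readout qubit. In appendix \ref{app:circ} we construct a
circuit $\cC_{\chi,y}$ after which the readout qubit has spin down with exactly
the probability \eqref{eq:overlap}. Its $T$-count is at most $c_0b$, with a
universal constant $c_0$. We may take $c_0\geq81$.

\section{Inequality for classical bits}\label{sec:ineq}

In this section we compare the probability \eqref{eq:overlap} very close to its
zero with its value at a slightly larger distance. Quantum mechanics predicts a
quadratic increase. We show that a classical system can produce this increase
only if its first layer holds of order $bD$ bits.

\subsection{Two average probabilities}

Consider any classical system with $M$ Ising spins. Let $f(\tau,\chi,y)$ be the
probability that the classical observable for the readout qubit equals $-1$
after the circuit $\cC_{\chi,y}$, given the configuration $\tau$ of the first
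layer. We put $f=0$ for $|y|>\Lambda^{245}$.

We draw $v$ uniformly, and $\tau$ from the input distribution for $\Psi_v$.
Independently we draw $\chi$, and a uniform integer $\xi\in\{0,\dots,w-1\}$.
With $w=\Lambda^{210}$ and $h=3w$ we define
\begin{align}
P_0&=\ev{f(\tau,\chi,\chi\cdot v+\xi)}\,,\nonumber\\
P_1&=\ev{f(\tau,\chi,\chi\cdot v+\xi-h)}\,.
\end{align}
All values of $y$ that occur here lie in the admitted range. For an exact
realization eq.~\eqref{eq:overlap} gives $P_0\leq\cN w^2$ and $P_1\geq4\cN w^2$.
If eq.~\eqref{eq:real} holds up to an error $\varepsilon$, we still have
\begin{equation}\label{eq:quantum}
P_1-3P_0\geq\Lambda^{-80}-2\varepsilon\,.
\end{equation}

We will prove that every system of $M$ Ising spins obeys
\begin{equation}\label{eq:classical}
P_1-3P_0\leq2\big(\Lambda^{-167}+\Lambda^{36}\,2^M\gamma\big)^{1/2}.
\end{equation}

\subsection{Reduction to third differences}

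For given $\tau$ and $\chi$, let $g(y)$ be the conditional probability that
$\chi\cdot v+\xi=y$. Then
\begin{equation}
P_1-3P_0=\Big\langle\sum_yf(\tau,\chi,y)\,\big[g(y+h)-3g(y)\big]\Big\rangle\,.
\end{equation}
Write $\nabla_hg(y)=g(y+h)-g(y)$, and denote the positive part by $[\,\cdot\,]_+$.
In appendix \ref{app:diff} we show that every nonnegative function of finite
support on the integers obeys
\begin{equation}\label{eq:diff}
\sum_y\big[g(y+h)-3g(y)\big]_+\leq2\,\|\nabla_h^3g\|_1\,.
\end{equation}
Since $0\leq f\leq1$, we conclude
\begin{equation}\label{eq:step1}
P_1-3P_0\leq2\,\ev{\|\nabla_h^3g\|_1}\,.
\end{equation}
The function $f$, and with it the classical dynamics, has dropped out. It remains
to show that $g$ is smooth unless $M$ is large.

\subsection{Smoothness of the conditional distribution}

The Fourier transform of $g$ is the product of
$\hat\xi(\alpha)=\ev{e^{i\alpha\xi}}$ and the conditional expectation value
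$\hat v(\alpha)$ of $e^{i\alpha\chi\cdot v}$. Parseval's identity gives
\begin{equation}\label{eq:pars}
\|\nabla_h^3g\|_2^2=\int_{-\pi}^\pi\frac{d\alpha}{2\pi}\,
\Big|2\sin\frac{h\alpha}2\Big|^6|\hat\xi(\alpha)|^2\,|\hat v(\alpha)|^2.
\end{equation}
We divide the integral at $\alpha_0=\pi\Lambda^{-239}$ and
$\alpha_1=\pi\Lambda^{-4}$.

For $|\alpha|\leq\alpha_0$ we bound the sine by its argument. This range
contributes at most
\begin{equation}\label{eq:low}
\frac{\alpha_0}\pi(h\alpha_0)^6=(3\pi)^6\Lambda^{-413}.
\end{equation}
For $|\alpha|\geq\alpha_1$ we use $|\hat\xi|\leq\pi/(w|\alpha|)$, and the
contribution is at most
\begin{equation}\label{eq:high}
\frac{64\pi}{w^2\alpha_1}=64\,\Lambda^{-416}.
\end{equation}

In the intermediate range we average over $\tau$ and $\chi$. Let $v$ and $v'$ be
independent samples of the input conditioned on $\tau$, and $\Delta=v-v'$. The
$250$ terms of $\chi$ are independent of each other and of $\Delta$, so that
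\begin{equation}
\ev{|\hat v(\alpha)|^2}\leq\Big\langle\,
\big|\ev{e^{i\alpha\theta\,\varphi\cdot\Delta}}_{\theta,\varphi}\big|^{250}
\Big\rangle_\Delta\,.
\end{equation}
If $\varphi\cdot\Delta\neq0$, eq.~\eqref{eq:size} gives
$\alpha_0\leq|\alpha\,\varphi\cdot\Delta|\leq\pi$. The geometric sum over
$\theta$ then has a mean of modulus at most
$\pi/(\Lambda^{240}\alpha_0)=1/\Lambda$. For $\Delta$ not exceptional, the inner
average therefore has modulus at most $3/\Lambda$.

The number of spins enters through the probability of an exceptional $\Delta$.
Let $p(\tau)>0$ be the total probability of the configuration $\tau$. Conditioned
on $\tau$, every value of $v'$ has probability at most $\Lambda^{-2D}/p(\tau)$.
Hence $\Delta$ is exceptional with conditional probability at most
$\gamma/p(\tau)$. Averaging over $\tau$ gives at most $2^M\gamma$. With
$\int|\hat\xi|^2d\alpha/2\pi=1/w$, the intermediate range contributes on average
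at most
\begin{equation}\label{eq:mid}
64\,\Lambda^{-210}\big[(3/\Lambda)^{250}+2^M\gamma\big]\,.
\end{equation}

The support of $\nabla_h^3g$ has at most $500\Lambda^{244}+10w\leq\Lambda^{245}$
points. We apply the Cauchy--Schwarz inequality and add
eqs~\eqref{eq:low}, \eqref{eq:high}, \eqref{eq:mid}. Since $\Lambda\geq2^{128}$,
this yields
\begin{align}
\ev{\|\nabla_h^3g\|_1}^2&\leq\Lambda^{245}\,\ev{\|\nabla_h^3g\|_2^2}\nonumber\\
&\leq\Lambda^{-167}+\Lambda^{36}\,2^M\gamma\,.
\end{align}
Together with eq.~\eqref{eq:step1} this proves eq.~\eqref{eq:classical}. If a
shared random variable is present, eq.~\eqref{eq:classical} holds for each of its
values, and therefore also on average.

\subsection{Number of classical bits}

For $\varepsilon\leq\Lambda^{-80}/4$ eqs~\eqref{eq:quantum} and
\eqref{eq:classical} are compatible only if $2^M\gamma\geq\Lambda^{-197}$. With
eq.~\eqref{eq:gamma} we obtain
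\begin{equation}
M\geq\frac{bD}{32}-D-197\,b\geq\frac{bD}{64}=b\,2^{Q-16},
\end{equation}
where we have used $b\geq128$ and $D\geq2^{15}$.

For given $n$ we choose the largest $\ell$ with $c_0b\leq n$. If $n\geq c_2Q$
with sufficiently large $c_2$, then
\begin{equation}
b\geq\frac n{c_0}-K\geq\frac n{2c_0}\geq\max(q,128)\,.
\end{equation}
All circuits $\cC_{\chi,y}$ have $T$-count at most $n$. The error
$\varepsilon=2^{-n}\leq\Lambda^{-81}$ is admissible. This establishes
eq.~\eqref{eq:lower} with $c_1=2^{-17}/c_0$, including the two relaxations stated
in sect.~\ref{sec:def}.

\section{Discussion}\label{sec:disc}

We have determined, up to a constant factor, how many Ising spins realize a
universal set of gates exactly. For $Q\geq25$ and $n\geq c_2Q$ the number is
linear in the $T$-count and linear in the dimension of the Hilbert space. The
divergence found in ref.~\cite{W} is the limit $n\to\infty$ of this law. In this
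range, unique jump operations are optimal up to a constant factor. Random
operations, shared randomness and errors of size $2^{-n}$ do not change the
scaling. Since polynomially many bits suffice at constant accuracy \cite{ACHKN},
the factor $2^Q$ is the price of exact or exponentially accurate expectation
values.

Three questions remain open. The first concerns the range and the constants. Our
constant $c_1$ is very small, and we have not determined $M(Q,n)$ for $n<c_2Q$
or $Q<25$. The upper bound \eqref{eq:upper} holds in these cases as well.

The second concerns static memory materials whose first layer is affected by
later gates. For them the lower bound can fail. Let the initial boundary draw a
guess $U'\in\cG$ uniformly, together with $4^Q-1$ independent spins whose means
are $\tr(L_zU'\rho\,U'^\dagger)$. Let the gates record the actual $U$, and let the
final boundary factor enforce $U=U'$. The last layer then has the correct
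expectation values with $4^Q+O(Q(n+Q))$ spins. Such a boundary has to solve all
circuits in advance. It shows that the independence of the input distribution
from the circuit cannot be dropped from eq.~\eqref{eq:lower}.

The third concerns resources other than memory. Our permutations involve many
spins at once, and we make no claim that the input distributions or the
observables can be computed efficiently. It would be interesting to know how
many spins are needed if only few-spin couplings are allowed.

\appendix

\section{Circuits for the measurements}\label{app:circ}

In this appendix we construct $\cC_{\chi,y}$. We use three known facts. The
Toffoli gate and the controlled Hadamard gate have exact circuits of constant
$T$-count. A NOT gate with $j$ controls can be built from $O(j)$ Toffoli gates
and one work qubit, which is returned unchanged \cite{Bar}. Every unitary matrix
on qubits with entries in $\mathbb Z[1/\sqrt2,i]$ has an exact circuit with one
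work qubit that starts and ends in $\ket0$ \cite{GS}.

\subsection{Reflections}

A controlled Hadamard gate followed by a CNOT gate in the opposite direction
fixes $\ket{00}$ and maps $\ket{10}$ to $(\ket{10}+\ket{01})/\sqrt2$. Starting
from one excited qubit, a binary tree of $K-1$ such steps prepares the uniform
superposition of the $K$ strings that have a single one among the first $K$
positions. These strings are affinely independent, and so are the $K$ strings in
the support of $u_j$. An invertible affine map of $\mathbb F_2^q$, made of NOT
and CNOT gates, takes the first set to the second. We obtain a circuit $V_j$ of
$T$-count $O(q)$ with $V_je_0=u_j/\sqrt K$.

Conjugating the sign flip of the basis state $\ket i\,e_0$ by $V_j$ gives the
reflection $R_j$ controlled on the index $i$. Its $T$-count is $O(q)$. The
$250\,\ell$ controlled reflections that prepare the vectors $\varphi_i/|\varphi|$
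have total $T$-count $O(\ell q)=O(b)$.

\subsection{Index register}

The amplitudes of the index register in eq.~\eqref{eq:Phi} form an integer vector
of squared length $4^s$, divided by $2^s$, with $s=246\,b$. We use the reduction
of ref.~\cite{AGR}. For $s\geq1$ the number of odd entries is a multiple of four.
Select four odd entries and change signs such that all are congruent to one
modulo four. Acting on them with the tensor product of two Hadamard matrices
makes all four entries even. After at most $64$ such operations all entries are
even, and $s$ is lowered by one. For $s=0$ a signed permutation maps the vector
to $\ket0$.

All these operations belong to a fixed finite set of $256\times256$ orthogonal
matrices with entries in $\mathbb Z[1/2]$. Each has an exact circuit of bounded
$T$-count \cite{GS}. Reversing the sequence prepares the index register with
$O(b)$ $T$-gates.

\subsection{Readout}

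The preparation of the index register, followed by the controlled reflections,
maps the zero state to $\Phi_{\chi,y}$. The circuit $\cC_{\chi,y}$ applies the
inverse of this unitary transformation. It then flips the readout qubit if all
$q+8$ index and data qubits are zero, which takes $O(q)$ further $T$-gates. The
flip occurs with probability $|\Phi_{\chi,y}^\dagger\Psi_v|^2$. Since $q\leq b$,
the total $T$-count is $O(b)$, with a constant independent of $Q$.

\section{Third differences of nonnegative functions}\label{app:diff}

In this appendix we prove eq.~\eqref{eq:diff}. It is a discrete relative of the
Glaeser inequalities for nonnegative functions, see ref.~\cite{GG}. The residue
classes modulo $h$ can be treated separately, so that we may take $h=1$. Define
\begin{align}
E(y)&=g(y+1)-3g(y)\,,\nonumber\\
\Gamma(y)&=g(y+1)-2g(y)+g(y-1)\,.
\end{align}
Since $g\geq0$, one has
\begin{equation}\label{eq:EG}
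E(y)\leq\Gamma(y)-g(y)\leq\Gamma(y)\,.
\end{equation}

Consider the points of a fixed parity at which $E$ is positive, and let $y<y'$
be two consecutive ones. We claim that there is a point $\bar y$ with
$y<\bar y<y'$ and
\begin{equation}\label{eq:charge}
E(y')\leq\Gamma(y')-\Gamma(\bar y)\,.
\end{equation}
If $\Gamma$ is negative somewhere strictly between $y$ and $y'$, this follows
from eq.~\eqref{eq:EG}. Otherwise the increments $g(j+1)-g(j)$ are nondecreasing
for $y\leq j<y'$. The first of them is positive because $E(y)>0$. With
$y'\geq y+2$ we obtain
\begin{equation}
g(y')\geq g(y+2)\geq g(y+2)-g(y+1)\geq\Gamma(y+1)\,.
\end{equation}
Eq.~\eqref{eq:EG} then gives the claim for $\bar y=y+1$. For the leftmost point
$y'$, eq.~\eqref{eq:charge} holds with $\bar y$ far to the left, where $\Gamma$
vanishes.

The intervals $[\bar y,y']$ do not overlap. The sum of the positive values of $E$
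for one parity is therefore at most
\begin{equation}
\sum_y|\Gamma(y+1)-\Gamma(y)|=\|\nabla_1^3g\|_1\,.
\end{equation}
Adding the two parities proves eq.~\eqref{eq:diff}.

\end{document}
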